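\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\lie{\mathfrak}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\inv{^{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\title{Real Structures on Multiplicity-Free Hamiltonian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a compact connected Lie group with an involution $\sigma$.
We classify the antisymplectic involutions compatible with $\sigma$ on
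every multiplicity-free Hamiltonian $U$-manifold with proper moment
map, K\"ahler or not.  We determine which of them have fixed points,
and prove that in the compact case the fixed-point set is connected.
For arbitrary Hamiltonian manifolds we show that the real moment
polytope of O'Shea and Sjamaar, which is a section of the Kirwan
polytope, is also its projection.  As an application we characterize
multiplicity-free manifolds by the existence of an antisymplectic
involution which preserves every orbit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s;intro}

This paper proves a real counterpart of the Delzant-Knop
classification of multiplicity-free Hamiltonian manifolds.

Let $U$ be a compact connected Lie group with an involution $\sigma$,
and let $M$ be a Hamiltonian $U$-manifold.  A \emph{real structure} on
$M$ is an antisymplectic involution $\tau$ which is compatible with
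$\sigma$.  Extending work of Duistermaat \cite{Du}, O'Shea and Sjamaar
\cite{OS} proved that if the fixed-point set $M^\tau$ is nonempty,
then its moment polytope is the intersection of the Kirwan polytope of
$M$ with the restricted Weyl chamber.  Their theorem leaves three
questions open.  When does $\tau$ exist, and in how many ways?  When is
$M^\tau$ nonempty?  When is it connected?

We answer these questions, for all $U$ and $\sigma$, when the
symplectic quotients of $M$ are points.  By a theorem of Knop
\cite{Kn}, which rests on work of Losev \cite{Lo} and was conjectured
by Delzant, such a manifold is determined by its polytope $\Delta$ and
a lattice $\Lambda$.  A real structure exists if and only if these data
are symmetric and $\Lambda$ contains no weight of quaternionic type.
The equivalence classes of real structures are counted by an explicit
finite $2$-group, and those with fixed points form a coset of an
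explicit subgroup, if there are any.  For compact $M$ the set $M^\tau$
is connected.  Thus \cite[Problem 2.17]{OS} has an affirmative answer
in this class.  (It does not in general: take the product of a symmetric
coadjoint orbit and a cubic surface with two real components.)

One of the obstructions to fixed points applies to all Hamiltonian
manifolds and sharpens the theorem of O'Shea and Sjamaar: the real
polytope must be the entire projection of the Kirwan polytope.

The closest earlier results are as follows.  Antisymplectic involutions
of toric manifolds which lift symmetries of the polytope were studied
by Brendel, Kim and Moon \cite{BKM}.  Antiholomorphic involutions of
spherical spaces were constructed by Akhiezer and P\"uttmann \cite{AP}
and by Akhiezer and Cupit-Foutou \cite{AC}.  Borovoi and Gagliardi
\cite{BG} expressed the obstruction to an equivariant model of a
spherical variety in terms of the Tits class.  Our existence criterion
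is the symplectic analogue of theirs, and we use the same formalism of
Galois cohomology.  These results do not cover our manifolds, which
need not have an invariant K\"ahler structure \cite{Wo}.  The reduction
to the anisotropic kernel in Section~\ref{s;points} and the sum of
squares in Section~\ref{s;projection} are ideas from the theory of real
spherical varieties \cite{KK,KKS}.

We should say plainly where the paper falls short.  It does not classify
real structures when the quotients have positive dimension, and it
yields no new eigenvalue inequalities.  The classification is deduced
from Knop's much deeper theorem.  It complements the convexity theorem
of \cite{OS} and does not supersede it.

Section~\ref{s;definitions} fixes notation and Section~\ref{s;main}
states the results.  The projection theorem is proved in
Section~\ref{s;projection}.  Section~\ref{s;automorphisms} computes the
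cohomology of automorphism groups, from which the classification
follows in Section~\ref{s;proof}.  Fixed points are treated in
Section~\ref{s;points} and applications in Section~\ref{s;applications}.

\section{Definitions and local models}\label{s;definitions}

Write $\lie u=\lie k\oplus\lie q$ for the decomposition into the
$\pm1$-eigenspaces of $\sigma$, and put $K=\exp\lie k$.  Choose a
maximal abelian subspace $\lie a$ of $\lie q$ and a maximal torus $T$
containing $A=\exp\lie a$.  The centralizer of $A$ in $U$ is $K'A$,
where $K'$ is the identity component of its centralizer in $K$.  As in
\cite[\S3]{OS}, order the roots so that a root which is nonzero on
$\lie a$ is positive exactly when its restriction is.  Then
$\lie a^*_+=\lie t^*_+\cap\lie a^*$ and $\lie q^*=K\lie a^*_+$.  Let
$$
\pr=\tfrac12(1-\sigma)\colon\lie t^*\longrightarrow\lie a^*
$$
be the projection.  Let $k_0\in K'$ represent the longest element of
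the Weyl group of $(K'A,T)$, and put
$$
\theta=\Ad(k_0)\circ\sigma,\qquad\sigma_+=-\theta|_{\lie t^*}.
$$
Then $\theta$ restricts to an involution of $T$, which fixes $k_0^2$,
and $\sigma_+$ preserves $\lie t^*_+$ and fixes $\lie a^*$ pointwise
\cite[Lemma 4.7]{OS}.  The character of $T$ with weight $\lambda$ is
denoted by $\chi_\lambda$.  Note that
\begin{equation}\label{e;character}
\chi_\lambda\circ\theta=\chi_{\sigma_+\lambda}\inv.
\end{equation}

Throughout, $(M,\omega,\Phi)$ is a connected Hamiltonian $U$-manifold
with proper moment map.  Let $\Phi_+(m)$ be the point where the orbit
of $\Phi(m)$ meets $\lie t^*_+$.  The set $\Delta=\Phi_+(M)$ is closed,
convex and locally polyhedral, and the fibres of $\Phi$ are connected
\cite{LMTW,Sj}.  For $O$ open in $\Delta$ we put $M_O=\Phi_+\inv(O)$.
An \emph{isomorphism} is an equivariant symplectomorphism which
intertwines the moment maps.

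\begin{definition}
A \emph{semi-automorphism} of $M$ is a diffeomorphism $\tau$ such that
$$
\tau^*\omega=-\omega,\qquad\tau(um)=\sigma(u)\tau(m),\qquad
\Phi\circ\tau=-\sigma\circ\Phi.
$$
It is a \emph{real structure} if $\tau^2=\id$.  The fixed points of a
real structure are its \emph{real points}.  Two real structures are
\emph{equivalent} if they are conjugate under $\Aut M$.
\end{definition}

A semi-automorphism satisfies $\Phi_+\circ\tau=\sigma_+\circ\Phi_+$.
The real convexity theorem \cite[Theorem 3.1]{OS} states that
\begin{equation}\label{e;OS}
\Phi_+(M^\tau)=\Phi(M^\tau)\cap\lie t^*_+=\Delta\cap\lie a^*
\qquad\text{if $M^\tau\ne\emptyset$}.
\end{equation}

Let $x\in\Delta$ and $m\in\Phi\inv(x)$.  Put $L=U_x$ and $H=U_m$, let
$\lie h^0$ be the annihilator of $\lie h$ in $\lie l^*$, and let $V$ be
the symplectic slice at $m$.  Thus $V=0$ if and only if $Um$ is
coisotropic.  By the normal form theorem of Guillemin, Sternberg and
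Marle, a neighbourhood of $Um$ is isomorphic to a neighbourhood of the
zero section in
\begin{equation}\label{e;model}
U\times^H(\lie h^0\times V),\qquad
\Phi[u,\xi,v]=u\bigl(x+\xi+\Phi_V(v)\bigr).
\end{equation}
If $m$ is a real point, then by \cite[Theorem 7.1 and \S8]{OS} the
isomorphism can be chosen so that
\begin{equation}\label{e;realmodel}
\tau[u,\xi,v]=[\sigma(u),-\sigma(\xi),\tau_V(v)],
\end{equation}
where $\tau_V$ is a conjugate linear involution of $V$.

Let $\Gamma_m$ be the monoid of highest weights of the $L$-modules
occurring in the coordinate ring of the smooth affine variety
$X=L^\C\times^{H^\C}V$.  By \cite[Theorems 4.9 and 6.5]{Sj} it spans
the cone $C_x=\R_{\ge0}(\Delta-x)$.

The manifold $M$ is \emph{multiplicity-free} if every fibre of $\Phi_+$
is a single orbit.  In this case $M_O$ is contained in the model
\eqref{e;model} for all sufficiently small neighbourhoods $O$ of $x$.
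Over the relative interior $\Delta^\circ$ of $\Delta$ the map $\Phi$ is
a principal bundle for a quotient $S$ of the torus $T$, and the orbits
over $\Delta^\circ$ are coisotropic.  We denote the character lattice
of $S$ by $\Lambda\subseteq\lie t^*$.  The varieties $X$ are spherical,
and
\begin{equation}\label{e;monoid}
\Gamma_m=\Lambda\cap C_x.
\end{equation}
In particular $\Gamma_m$ generates $\Lambda$.  See \cite{Kn} for these
facts.

Knop attaches to a multiplicity-free $M$ a linearly independent set
$\Sigma\subseteq\Lambda$ of \emph{simple roots}, and to each
$x\in\Delta$ a subset $\Sigma_x$, which is empty for
$x\in\Delta^\circ$.  They are recalled in Theorem~\ref{t;knop}.  We put
$$
Z=\bigcap_{\alpha\in\Sigma}\ker\chi_\alpha\ \subseteq\
Z_x=\bigcap_{\alpha\in\Sigma_x}\ker\chi_\alpha\ \subseteq\ S.
$$

Finally, for an abelian group $B$ with an involution $b\mapsto\bar b$
we write
$$
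H^1(B)=\{\,b\mid b\bar b=1\,\}\big/\{c\bar c\inv\},\qquad
H^2(B)=\{\,b\mid b=\bar b\,\}\big/\{c\bar c\}.
$$
A short exact sequence of such groups gives a periodic long exact
sequence.  Both groups vanish if squaring is bijective on $B$.

\section{The main results}\label{s;main}

The first result does not require $M$ to be multiplicity-free.

\begin{theorem}\label{t;projection}
If $M$ has a real structure with real points, then
$\Phi_+(M^\tau)=\pr\Delta$.  In particular $\pr\Delta\subseteq\Delta$.
\end{theorem}

If $K'$ is a torus, then $\pr=\frac12(1+\sigma_+)$ and this follows
from \eqref{e;OS} by convexity.  In general it is a restriction on the
Kirwan polytopes of manifolds with real points.

\begin{theorem}\label{t;main}
Let $M$ be multiplicity-free.
\begin{enumerate}
\item\label{i;exist}
$M$ has a real structure if and only if
\begin{equation}\label{e;symmetric}
\sigma_+\Delta=\Delta,\qquad\sigma_+\Lambda=\Lambda,
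\end{equation}
and $\chi_\lambda(k_0^2)=1$ for all $\lambda\in\Lambda$ with
$\sigma_+\lambda=\lambda$.
\item\label{i;count}
In that case $\sigma_+\Sigma=\Sigma$, so that $\theta$ acts on $Z$, and
$H^1(Z)$ acts simply transitively on the set of equivalence classes of
real structures.  This group is dual to the finite group
$\ker(1+\sigma_+)/\im(1-\sigma_+)$, formed in $\Lambda/\Z\Sigma$.
\item\label{i;points}
$M$ has a real structure with real points if and only if
\eqref{e;symmetric} holds,
\begin{equation}\label{e;project}
\pr\Delta\subseteq\Delta,\qquad\sigma\Lambda=\Lambda,
\end{equation}
and the orbit $\Phi_+\inv(x)$ is coisotropic for some $x$ in the
relative interior of $\pr\Delta$.  It is then coisotropic for every
such $x$, and the classes with real points form one orbit of the kernel
of $H^1(Z)\to H^1(Z_x)$.
\item\label{i;connected}
If $M$ is compact, then $M^\tau$ is empty or connected for every real
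structure $\tau$.
\end{enumerate}
\end{theorem}

For a dominant weight fixed by $\sigma_+$, the sign
$\chi_\lambda(k_0^2)$ is the one which decides whether the irreducible
module $V_\lambda$ is of real or quaternionic type relative to $\sigma$
\cite[Theorem 4.8]{OS}.  No integrality of $\omega$ is assumed here.

\begin{example}
Let $U=\mathbf{SO}(3)$ act diagonally on the product of two spheres of
equal radius.  Then $\Delta$ is an interval with endpoint $0$, and
$Z=Z_0$ has order two and is generated by the exchange of the factors.
Hence for either type of involution there are two classes of real
structures.  For $\sigma=\id$ they are $(y,y')\mapsto(-y,-y')$ and
$(y,y')\mapsto(-y',-y)$.  Here $x=0$, and only the second has real
points.  For $\sigma\ne\id$ we have $Z_x=S$ and $H^1(S)=0$, so both have
real points.  The real loci are a torus and a sphere.
\end{example}

\begin{example}
Let $U=\mathbf{SU}(2)$ act on $\mathbb P(\C^2\oplus\C)$ and let
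$\sigma=\id$.  Conditions \eqref{e;symmetric} and \eqref{e;project}
hold.  But $k_0^2=-1$ and $\Lambda$ is the full weight lattice, so there
is no real structure.  Accordingly the orbit over $0$, a point, is not
coisotropic.
\end{example}

\section{The real polytope as a projection}\label{s;projection}

\begin{lemma}\label{l;squares}
Let $m$ be a real point with $x=\Phi(m)\in\lie a^*_+$.  Then
$(1-\sigma)\Gamma_m\subseteq\Gamma_m$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the antiholomorphic extension of $\sigma$ to $L^\C$.
Then $\tau_X[g,v]=[\gamma(g),\tau_V(v)]$ is an antiholomorphic
involution of $X$.  It fixes $[1,0]$, and $X$ is smooth and
irreducible, so its fixed points are Zariski dense.  For $f\in\C[X]$ put
$f^*=\overline{f\circ\tau_X}\in\C[X]$.

Let $R\subseteq L^\C$ be the unipotent group belonging to the positive
roots of $L$ which are nonzero on $\lie a$.  Since $\gamma$ sends the
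root space of $\alpha$ to that of $-\sigma\alpha$, which has the same
restriction to $\lie a$, it preserves $R$.  It fixes $K'$ and inverts
$A$.

Let $\lambda\in\Gamma_m$.  A highest-weight vector of weight $\lambda$
generates a $K'$-module consisting of $R$-invariant functions, on which
$A$ acts by $\chi_\lambda$.  Let $f_1,\dots,f_d$ be an orthonormal basis
for an invariant inner product on this module.  The $f_i^*$ are again
$R$-invariant, $A$ acts on them by $\chi_\lambda$, and $K'$ acts on them
by the conjugate matrices.  Hence $F=\sum_if_if_i^*$ is invariant under
$R$ and $K'$, and $A$ acts on it by $\chi_\lambda^2$.  At the fixed
points of $\tau_X$ we have $F=\sum_i\lvert f_i\rvert^2$, so $F\ne0$.
Thus $F$ is a highest-weight vector of weight $\lambda-\sigma\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t;projection}]
Put $P=\Delta\cap\lie a^*$.  By \eqref{e;OS} it suffices to show that
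$\pr y\in P$ for all $y\in\Delta$.  Let $x$ be the point of $P$ nearest
to $\pr y$.  By \eqref{e;OS} there is a real point in $\Phi\inv(x)$, so
$\pr C_x\subseteq C_x$ by Lemma~\ref{l;squares}.  Hence
$\pr y-x=\pr(y-x)$ lies in $C_x\cap\lie a^*$, and
$x+t(\pr y-x)\in P$ for small $t>0$.  By the choice of $x$ this forces
$\pr y=x$.
\end{proof}

\section{Automorphisms}\label{s;automorphisms}

Until the end of Section~\ref{s;points}, $M$ is multiplicity-free.  An
automorphism $\varphi$ of $M_O$ acts on $\Phi\inv(y)$, for
$y\in O\cap\Delta^\circ$, by an element $\varphi(y)$ of $S$, and it is
determined by these elements.  In particular $\Aut M_O$ is abelian.  The
affine span $E$ of $\Delta$ is parallel to $\lie s^*$, so a map from $E$
to $\lie s$ can be viewed as a one-form.  A map to $S$ is called
\emph{closed} if its local lifts to $\lie s$ are closed one-forms.

\begin{theorem}[Knop {\cite[\S\S9--10]{Kn}}]\label{t;knop}
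The pair $(\Delta,\Lambda)$ determines $M$ up to isomorphism.  Moreover,
there is a unique root datum with character lattice $\Lambda$, with Weyl
group $W_M$ acting on $E$ as a reflection group, which has the following
properties.
\begin{enumerate}
\item
$\Delta$ lies in a closed chamber of $W_M$ and meets each of its walls.
Let $\Sigma$ be the set of simple roots for this chamber, $\Sigma_x$ the
set of those whose wall contains $x$, and $W_x$ the group generated by
their reflections.
\item\label{i;functions}
The smooth invariant functions on $M_O$ are the pullbacks of those
functions on $O$ which, near every $x\in O$, extend to a smooth
$W_x$-invariant function on a neighbourhood of $x$ in $E$.
\item
$\Aut M_O$ is the group of maps $\varphi\colon O\to S$ such that, for
every $x\in O$, we have $\varphi(x)\in Z_x$ and $\varphi$ extends near
$x$ to a smooth closed $W_x$-equivariant map on a neighbourhood of $x$
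in $E$.
\end{enumerate}
\end{theorem}

Suppose that $M$ has a semi-automorphism $\tau$, and put
$\kappa=k_0\circ\tau$.  Since $\tau$ commutes with $k_0$, we have
\begin{equation}\label{e;kappa}
\kappa(um)=\theta(u)\kappa(m),\qquad
\Phi\circ\kappa=-\theta\circ\Phi,\qquad\kappa^2=k_0^2\circ\tau^2.
\end{equation}
Let $O$ be $\sigma_+$-stable.  For $\varphi\in\Aut M_O$ put
$\bar\varphi=\tau\varphi\tau\inv=\kappa\varphi\kappa\inv$.  By
\eqref{e;kappa},
\begin{equation}\label{e;bar}
\bar\varphi(y)=\theta\bigl(\varphi(\sigma_+y)\bigr).
\end{equation}
This is an involution of $\Aut M_O$ which does not depend on $\tau$.
The uniqueness of the root datum shows that $\sigma_+\Sigma=\Sigma$ and
$\sigma_+\Sigma_x=\Sigma_{\sigma_+x}$.

\begin{lemma}\label{l;constants}
Let $O$ be nonempty, open, convex and $\sigma_+$-stable, and let
$Z_O=\bigcap_{x\in O}Z_x$.  Viewing the elements of $Z_O$ as constant
maps gives isomorphisms $H^i(Z_O)\cong H^i(\Aut M_O)$ for $i=1$, $2$.
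\end{lemma}

\begin{proof}
An element of $\ker\chi_\alpha$ is fixed by the reflection in $\alpha$,
so $Z_O$ is precisely the group of constant automorphisms.  It suffices
to show that $(\Aut M_O)/Z_O$ is a real vector space.

Normalize the exponential map of $S$ by
$\chi_\lambda(\exp\xi)=e^{2\pi i\lambda(\xi)}$.  Let $\mathcal V$ be the
vector space of maps $O\to\lie s$ which extend near every $x$ to smooth
closed $W_x$-equivariant maps.  Then
$\exp\mathcal V\subseteq\Aut M_O$.  Given $\varphi\in\Aut M_O$, choose a
continuous lift $f\colon O\to\lie s$.  If the wall of $\alpha\in\Sigma$
meets $O$, it does so in a convex set, on which $\alpha\circ f$ is a
constant integer $n_\alpha$.  Because $\Sigma$ is linearly independent,
there is $c\in\lie s$ with $\alpha(c)=n_\alpha$ for all these $\alpha$.
Then $\exp c\in Z_O$, and $f(x)-c$ is fixed by $W_x$ for all $x\in O$.
By uniqueness of lifts, $f-c\in\mathcal V$.  Hence
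$\Aut M_O=Z_O\exp\mathcal V$, and the quotient by $Z_O$ is the quotient
of $\mathcal V$ by its subspace of constant maps.
\end{proof}

\begin{lemma}\label{l;restriction}
Let $x\in\Delta$ be fixed by $\sigma_+$.  Then $H^1(Z)\to H^1(Z_x)$ is
surjective and $H^2(Z)\to H^2(Z_x)$ is injective.
\end{lemma}

\begin{proof}
It suffices to show that $H^1(Z_x/Z)=0$.  The characters $\chi_\alpha$
identify $Z_x/Z$ with $(S^1)^{\Sigma\setminus\Sigma_x}$.  By
\eqref{e;character} the involution permutes the factors according to
$\sigma_+$ and inverts them.  A pair of exchanged factors has no
cohomology.  On a factor which is preserved we have $c\bar c\inv=c^2$,
so every element is a coboundary.
\end{proof}

\section{Proof of the classification}\label{s;proof}

\begin{lemma}\label{l;semi}
$M$ has a semi-automorphism if and only if \eqref{e;symmetric} holds.
\end{lemma}

\begin{proof}
Let $\bar M$ be the manifold $M$ with the form $-\omega$, the action
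twisted by $\sigma$, and the moment map $-\sigma\circ\Phi$.  A
semi-automorphism is the same as an isomorphism $\bar M\to M$.  For
$y\in\Delta$ the fibre of $\bar M$ over $\sigma_+y$ is
$k_0\Phi\inv(y)$, and $t\in T$ acts trivially on it if and only if
$\theta(t)$ acts trivially on $\Phi\inv(y)$.  Thus $\bar M$ has the
invariants $(\sigma_+\Delta,\sigma_+\Lambda)$.  Now apply
Theorem~\ref{t;knop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t;main}\eqref{i;exist} and
\eqref{i;count}]
By Lemma~\ref{l;semi} we may assume that there is a semi-automorphism
$\tau$.  All others are of the form $\varphi\tau$ with
$\varphi\in\Aut M$, and for $\psi\in\Aut M$ we have
\begin{equation}\label{e;torsor}
(\varphi\tau)^2=\varphi\bar\varphi\tau^2,\qquad
\psi(\varphi\tau)\psi\inv=\psi\bar\psi\inv\varphi\tau.
\end{equation}
So a real structure exists if and only if the class
$[\tau^2]\in H^2(\Aut M)$ is trivial.

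Choose $x\in\Delta^\circ$ fixed by $\sigma_+$, which is possible by
convexity.  By \eqref{e;bar}, evaluation at $x$ is an equivariant
homomorphism $\Aut M\to S$.  It restricts to the inclusion of $Z$ in
$Z_x=S$, so it is injective on $H^2$ by Lemmas \ref{l;constants}
and~\ref{l;restriction}.  Let $m\in\Phi\inv(x)$ and write
$\kappa(m)=sm$ with $s\in S$.  Then $\kappa^2(m)=\theta(s)sm$, and by
\eqref{e;kappa}
$$
k_0^2\cdot\tau^2(x)=s\theta(s)\quad\text{in $S$}.
$$
Therefore $[\tau^2]$ is trivial if and only if the image of $k_0^2$ in
$S$ lies in the closed subgroup $\{s\theta(s)\}$.  By
\eqref{e;character} the annihilator of this subgroup is the set of
$\lambda\in\Lambda$ fixed by $\sigma_+$.  This proves \eqref{i;exist}.

If $\tau^2=\id$, then \eqref{e;torsor} identifies the set of equivalence
classes with $H^1(\Aut M)=H^1(Z)$.  The character group of $Z$ is
$\Lambda/\Z\Sigma$.  By \eqref{e;character} the coboundaries have
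annihilator $\ker(1+\sigma_+)$ and the cocycles have annihilator
$\im(1-\sigma_+)$.  This proves \eqref{i;count}.
\end{proof}

The same argument shows that real structures extend from a
neighbourhood of one orbit.

\begin{lemma}\label{l;extension}
Assume \eqref{e;symmetric}.  Let $x\in\Delta$ be fixed by $\sigma_+$ and
let $O$ be a convex $\sigma_+$-stable open neighbourhood of $x$, so
small that $Z_O=Z_x$.  Then every real structure on $M_O$ is equivalent
to the restriction of a real structure on $M$.
\end{lemma}

\begin{proof}
Let $\tau$ be a semi-automorphism of $M$.  The class $[\tau^2]$ becomes
trivial in $H^2(\Aut M_O)$.  By Lemmas \ref{l;constants}
and~\ref{l;restriction} it is trivial, so we may assume $\tau^2=\id$.
By the same lemmas $H^1(\Aut M)\to H^1(\Aut M_O)$ is surjective, and the
assertion follows from \eqref{e;torsor}.
\end{proof}

\section{Real points}\label{s;points}

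\begin{lemma}\label{l;coisotropic}
Let $m$ be a real point such that $x=\Phi(m)$ is in the relative
interior of $\Delta\cap\lie a^*$.  Then $Um$ is coisotropic.
\end{lemma}

\begin{proof}
Choose a convex neighbourhood $O$ of $x$ such that $M_O$ lies in the
model \eqref{e;model}.  Scalar multiplication on $V$ defines an action
of the circle on $M_O$ by automorphisms.  Its Hamiltonian is a multiple
of $\lVert v\rVert^2$.  This function is invariant, so
$\lVert v\rVert^2=\ell\circ\Phi_+$ for a continuous function $\ell$ on
$O$, which is smooth on $O\cap\Delta^\circ$.  On the fibre over
$y\in O\cap\Delta^\circ$ the flow is translation by the one-parameter
subgroup of $S$ generated by a fixed multiple of $d\ell_y$.  As the
period is independent of $y$, the differential $d\ell$ takes values in a
discrete set.  Hence $\ell$ is affine.

Now $\ell\ge0$ and $\ell(x)=0$, so $\ell$ vanishes on $O\cap\lie a^*$.
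If $v$ is a small vector fixed by $\tau_V$, then $[1,0,v]$ is a real
point by \eqref{e;realmodel}, and $\Phi_+$ maps it into $O\cap\lie a^*$.
Therefore $v=0$.  Since $\tau_V$ is conjugate linear, $V=0$.
\end{proof}

Conversely, at a coisotropic orbit the conclusion of
Lemma~\ref{l;squares} forces the stabilizer to be real.

\begin{lemma}\label{l;stable}
Assume \eqref{e;project}.  Let $x$ be in the relative interior of
$\pr\Delta$, let $m\in\Phi\inv(x)$, and suppose that $Um$ is
coisotropic.  Put $L=U_x$ and $H=U_m$.
\begin{enumerate}
\item\label{i;twist}
For every $g\in L$ there is $a\in A$, central in $L$, such that
$\sigma(g)$ and $a^{-2}g$ act in the same way on $L/H$.
\item\label{i;H}
$\sigma(H)=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V=0$, the monoid $\Gamma_m$ consists of the highest weights of
the $L$-modules $V_\lambda$ occurring in the functions on $L/H$.  Let
$\lambda\in\Gamma_m$ and put $\mu=\lambda-\sigma\lambda$.  By
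\eqref{e;project} and \eqref{e;monoid} we have
$\mu\in\Gamma_m\cap\lie a^*$.  As $x$ is in the relative interior of
$\pr\Delta=\Delta\cap\lie a^*$, the cone $C_x\cap\lie a^*$ is a linear
space.  Hence $\mu$ and $-\mu$ are both dominant for $L$.  So $\chi_\mu$
extends to a character of $L$, which is trivial on $H$ because
$\mu\in\Gamma_m$.

The group $L$ is $\sigma$-stable.  Write
$\lie l=\lie z\oplus\lie l'\oplus\lie n$, where $\lie z$ is the centre,
$\lie l'$ is the sum of the simple ideals which commute with $\lie a$,
and $\lie n$ is the sum of the other simple ideals.  The three summands
are $\sigma$-stable, and $\lie l'\subseteq\lie k'$.  Let $\xi$ be the
$\lie n$-component of an element of $\lie a$ on which all positive
restricted roots are positive.  Then $\sigma\xi=-\xi$, and the component
of $\xi$ in each simple ideal of $\lie n$ is dominant and nonzero.  We
have $2\lambda(\xi)=\mu(\xi)=0$.  In a simple Lie algebra a nonzero
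dominant weight is positive on every nonzero dominant vector.  Hence
$\lambda$ vanishes on $\lie t\cap\lie n$.  This holds for all
$\lambda\in\Gamma_m$, so $N=\exp\lie n$ acts trivially on $L/H$.

Write $g=akn$ with $a\in\exp(\lie z\cap\lie a)$,
$k\in\exp\bigl((\lie z\cap\lie k)\oplus\lie l'\bigr)$ and $n\in N$.  Then
$\sigma(g)\in a^{-2}gN$, which proves \eqref{i;twist}.  On $V_\lambda$
the element $a^2$ acts by the scalar
$\chi_\lambda(a^2)=\chi_\mu(a)=\chi_\mu(g)$.  If $g\in H$, this scalar
is $1$ for all $\lambda\in\Gamma_m$.  Then $a^2$ acts trivially on
$L/H$, and $\sigma(g)$ fixes the base point.  This proves \eqref{i;H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t;main}\eqref{i;points}]
Suppose that $M$ has a real structure with real points.  Then
\eqref{e;symmetric} holds by Lemma~\ref{l;semi}.
Theorem~\ref{t;projection} gives $\pr\Delta=\Delta\cap\lie a^*$.  By
Lemma~\ref{l;squares} and \eqref{e;monoid} we have
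$(1-\sigma)\Lambda\subseteq\Lambda$, that is, $\sigma\Lambda=\Lambda$.
By \eqref{e;OS} and Lemma~\ref{l;coisotropic} the orbit over every point
in the relative interior of $\pr\Delta$ is coisotropic.

Conversely, assume the conditions, and let $m\in\Phi\inv(x)$.  The model
\eqref{e;model} is the reduction by $H$ of the submanifold
$U\times(x+\lie h^0)$ of $T^*U=U\times\lie u^*$.  By
Lemma~\ref{l;stable}\eqref{i;H} the antisymplectic involution
$(u,\eta)\mapsto(\sigma(u),-\sigma(\eta))$ of $T^*U$ descends to it.
This gives a real structure on $M_O$ which fixes $m$, for every small
$\sigma_+$-stable neighbourhood $O$ of $x$.  Lemma~\ref{l;extension}
provides a real structure on $M$ with real points.

For the last assertion, let $\tau$ be a real structure with a real point
$m\in\Phi\inv(x)$.  Every class is represented by $c\tau$ for a cocycle
$c\in Z$.  If $c$ is a coboundary in $Z_x$, then $c\tau$ is equivalent to
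$\tau$ near $Um$ and so has real points.  Suppose conversely that $c\tau$
has real points.  By \eqref{e;OS} it fixes a point $gm$ with $g\in L$.
Choose $a$ as in Lemma~\ref{l;stable}\eqref{i;twist}.  Being central in
$L$, it defines the automorphism $[u,\xi]\mapsto[ua,\xi]$ of the model,
which is the constant $b\in Z_x$ given by the image of $a$ in $S$.  We
have
$$
gm=c\tau(gm)=c\bigl(\sigma(g)m\bigr)=cb^{-2}(gm),
$$
so $cb^{-2}$ fixes the orbit $Um$ pointwise.  Its derivative at $m$ is
symplectic and fixes a coisotropic subspace, and is therefore unipotent.
On the other hand, the compact group $Z_x$ acts smoothly near $Um$,
because its one-parameter subgroups are Hamiltonian flows of
$W_x$-invariant affine functions of $\Phi_+$, and these are smooth by
Theorem~\ref{t;knop}\eqref{i;functions}.  It follows that $c=b^2$.  Since
$\theta(a)=a\inv$, this is the coboundary $b\bar b\inv$.
\end{proof}

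\begin{proof}[Proof of Theorem \ref{t;main}\eqref{i;connected}]
Choose $\xi\in\lie a$ generating a dense subgroup of $A$.  Let $Y$ be the
set where $\Phi^\xi$ attains its maximum.  It is a connected component
of $M^A$ and contains every local maximum of $\Phi^\xi$ \cite{At}.  It is
stable under $K'$ and $\tau$.

Every component $C$ of $M^\tau$ meets $Y$.  This is due to Duistermaat
\cite{Du}, and we recall the reason.  The function $\Phi^\xi$ is
$\tau$-invariant, so a maximum $m$ of its restriction to $C$ is a
critical point on $M$.  There is a compatible complex structure $J$ on
$T_mM$ which commutes with $A$ and anticommutes with $\tau$.  The
decomposition $T_mM=T_mC\oplus JT_mC$ is orthogonal for the Hessian,
which is $J$-invariant.  So the Hessian is negative semidefinite, and
$m\in Y$ because $\Phi^\xi$ is a Morse-Bott function.

On $Y$ the map $\Phi$ takes values in $(\lie k')^*\oplus\lie a^*$, and
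its second component is a constant $y$.  Put $Y_0=Y\cap\Phi\inv(y)$.
This is the zero fibre of the moment map of $K'$ on $Y$, so it is
connected.  It contains $Y\cap M^\tau$, because
$\Phi(M^\tau)\subseteq\lie q^*$.  As $M$ is multiplicity-free, $Y_0$ lies
in the $A$-fixed set of a single $U$-orbit, and this set is a finite
union of orbits of the centralizer $K'A$.  Hence, if $M^\tau$ is
nonempty, $Y_0$ is one $K'$-orbit.  Every component of $M^\tau$ is
$K'$-stable and meets $Y_0$, and therefore contains it.  So there is only
one component.
\end{proof}

\section{Applications}\label{s;applications}

\subsection*{Quasi-split involutions}

Call $\sigma$ \emph{quasi-split} if $K'$ is a torus.  Then we can take
$k_0=1$, and $\sigma_+=-\sigma$.

\begin{corollary}\label{c;quasisplit}
Let $\sigma$ be quasi-split and $M$ multiplicity-free.  Then $M$ has a
real structure if and only if it has one with real points, if and only
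if $-\sigma$ preserves $\Delta$ and $\Lambda$.
\end{corollary}

\begin{proof}
Here \eqref{e;symmetric} implies \eqref{e;project}, and $\pr$ maps
$\Delta^\circ$ into itself.  The orbits over $\Delta^\circ$ are
coisotropic, so Theorem~\ref{t;main}\eqref{i;points} applies.
\end{proof}

For a toric manifold we have $\Sigma=\emptyset$ and $Z=Z_x=U$.  Thus, if
$-\sigma\Delta=\Delta$, the classes of real structures are counted by
$H^1(U)$, and exactly one of them has real points.  Compare \cite{BKM}.

\subsection*{A characterization of multiplicity-free manifolds}

Every $U$ has a \emph{Chevalley involution}, that is, an involution which
inverts a maximal torus.

\begin{theorem}
A connected Hamiltonian $U$-manifold $M$ with proper moment map is
multiplicity-free if and only if it has an antisymplectic involution
which preserves every orbit.  In that case the involution can be chosen
to be a real structure for a Chevalley involution.  The number of
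classes of such real structures is the number of elements of order at
most two in $\Lambda/\Z\Sigma$, and each of them has real points on every
orbit.
\end{theorem}

\begin{proof}
Suppose that $\tau$ is antisymplectic and preserves every orbit.  If $f$
and $g$ are invariant functions, then so is $\{f,g\}$, and
$$
\{f,g\}=\{f\circ\tau,g\circ\tau\}=-\{f,g\}\circ\tau=-\{f,g\}.
$$
So the invariant functions commute.  This is equivalent to $M$ being
multiplicity-free; see \cite{GS,Kn}.

Conversely, for a Chevalley involution we have $\lie a=\lie t$ and
$\sigma_+=\id$.  Real structures exist by Corollary~\ref{c;quasisplit},
and they preserve the fibres of $\Phi_+$, which are the orbits.  They are
counted by Theorem~\ref{t;main}\eqref{i;count}.  Since $\theta$ inverts
$S$, we have $H^1(S)=0$.  Hence all of them have real points, which lie
on every orbit by \eqref{e;OS}.
\end{proof}

This applies in particular to Woodward's manifold without an invariant
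K\"ahler structure \cite{Wo}.

\subsection*{An open problem}

The proofs above depend on $\Aut M$ being abelian, which fails when the
quotients have positive dimension.

\begin{problem}
For a general Hamiltonian manifold with a real structure, which real
points of the symplectic quotients lift to real points of some real
structure on $M$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC}
D. Akhiezer and S. Cupit-Foutou, \emph{On the canonical real structure on
wonderful varieties}, J. Reine Angew. Math. \textbf{693} (2014),
231--244.

\bibitem{AP}
D. Akhiezer and A. P\"uttmann, \emph{Antiholomorphic involutions of
spherical complex spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008),
1649--1657.

\bibitem{At}
M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London
Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{BG}
M. Borovoi and G. Gagliardi, \emph{Existence of equivariant models of
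spherical varieties and other $G$-varieties}, Int. Math. Res. Not.
(2022).

\bibitem{BKM}
J. Brendel, J. Kim, and J. Moon, \emph{On the topology of real
Lagrangians in toric symplectic manifolds}, Israel J. Math. \textbf{253}
(2023).

\bibitem{Du}
J. J. Duistermaat, \emph{Convexity and tightness for restrictions of
Hamiltonian functions to fixed point sets of an antisymplectic
involution}, Trans. Amer. Math. Soc. \textbf{275} (1983), 417--429.

\bibitem{GS}
V. Guillemin and S. Sternberg, \emph{Multiplicity-free spaces},
J. Differential Geom. \textbf{19} (1984), 31--56.

\bibitem{Kn}
F. Knop, \emph{Automorphisms of multiplicity free Hamiltonian manifolds},
J. Amer. Math. Soc. \textbf{24} (2011), 567--601.

\bibitem{KK}
F. Knop and B. Kr\"otz, \emph{Reductive group actions}, preprint, 2016.

\bibitem{KKS}
F. Knop, B. Kr\"otz, and H. Schlichtkrull, \emph{The local structure
theorem for real spherical varieties}, Compos. Math. \textbf{151} (2015),
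2145--2159.

\bibitem{LMTW}
E. Lerman, E. Meinrenken, S. Tolman, and C. Woodward, \emph{Non-abelian
convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

\bibitem{Lo}
I. Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier
\textbf{59} (2009), 1105--1134.

\bibitem{OS}
L. O'Shea and R. Sjamaar, \emph{Moment maps and Riemannian symmetric
pairs}, Math. Ann. \textbf{317} (2000), 415--457.

\bibitem{Sj}
R. Sjamaar, \emph{Convexity properties of the moment mapping
re-examined}, Adv. Math. \textbf{138} (1998), 46--91.

\bibitem{Wo}
C. Woodward, \emph{Multiplicity-free Hamiltonian actions need not be
K\"ahler}, Invent. Math. \textbf{131} (1998), 311--319.

\end{thebibliography}

\end{document}
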